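\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[KdV equation]{A criterion for classical solutions of the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q53, 34L25, 37K15, 47B35}
\keywords{KdV equation, dispersive smoothing, Hankel operators.}

\begin{abstract}
Let the initial profile $q$ for the Korteweg--de Vries (KdV) equation be
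essentially bounded from below and belong to $L^1+L^p$, $p<2$, near
$+\infty$. We prove that the KdV solution is classical if and only if one
explicit solution of the linear Airy equation, built from the reflection
coefficient, is classical. This is false for $p=2$. If
$\int^\infty x^{3/8}|q(x)|\,dx<\infty$, then the Airy evolution of
$q|_{(0,\infty)}$ itself may be used in the criterion, and the exponent
$3/8$ cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the smoothness, for $t>0$, of solutions to
\begin{equation}\label{KdV}
\partial_tu-6u\partial_xu+\partial_x^3u=0,\qquad u(x,0)=q(x),\qquad x\in\R,
\end{equation}
when the real function $q$ is only locally integrable. A solution is called
classical if it has three continuous derivatives in $x$ and one in $t$. Short
waves run quickly to the left, so the smoothness of $u$ is decided by $q$ near
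$+\infty$. In weighted $L^2$ spaces this goes back to Kato \cite{Kato} and
Kruzhkov--Faminskii \cite{KF}; see also \cite{ILP}. For summable data,
Cohen--Kappeler \cite{CK} obtained a classical solution when $q$ is short-range
and $\int^\infty x^N|q|<\infty$ with $N=11/4$. Grudsky--Rybkin \cite{GR}
lowered the exponent to $N=5/2$ and replaced the decay at $-\infty$ with
\begin{equation}\label{cond1}
\sup_{|I|=1}\int_I\max(-q(x),0)\,dx<\infty .
\end{equation}
More recently, Rybkin proved local boundedness of $u$ for short-range data in
$L^2$ \cite{Ry24} and a trace formula for data in $L^1\cap L^2$ supported on a
right half line \cite{Ry26}. Inverse scattering for $L^2$ data is the subject
of \cite{IST}. In the opposite direction, the theory of dispersive blow-up
\cite{BS,LPS} provides data for which $u$ inherits a singularity of the linear
flow.

These works give sufficient conditions for smoothness, or examples of its
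failure. Our aim is a condition that is both necessary and sufficient. We
assume (\ref{cond1}) and
\begin{equation}\label{cond2}
q|_{\R_+}\in L^1(\R_+)+L^p(\R_+)\quad\text{for some }1\le p<2 .
\end{equation}
For $b<0$ the truncation $q_b=q1_{(b,\infty)}$ lies in $H^{-1}(\R)$. By
Killip--Visan \cite[Theorems 1.1, 1.2]{KV}, the KdV flow extends from the
Schwartz class to a continuous map $\R\times H^{-1}\to H^{-1}$, and its
orbits are distributional solutions lying in $L^2_\loc(\R^2)$. Let $u_b$ be
the orbit of $q_b$. As in \cite{GR}, \emph{the} solution of (\ref{KdV}) means
the limit of $u_b$ as $b\to-\infty$.

Let $m_+$ be the Titchmarsh--Weyl function of $-\partial_x^2+q$ on $\R_+$. The
left reflection coefficient of $q1_{\R_+}$ is
\begin{equation}\label{L}
L(k)=\frac{ik-m_+(k^2)}{ik+m_+(k^2)},\qquad \im k>0 .
\end{equation}
Its boundary values satisfy $|L|\le1$, so the distribution
\begin{equation}\label{w}
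w(x,t)=\frac1\pi\int_\R 2ikL(k)\,e^{-2ikx-8ik^3t}\,dk
\end{equation}
is a solution of the Airy equation $\partial_tw+\partial_x^3w=0$. Put
$\Pi_\tau=\R\times(0,\tau)$. Let $C^j_x(\Pi_\tau)$ be the class of functions
whose $x$-derivatives of order at most $j$ are continuous in $\Pi_\tau$.

\begin{theorem}[Main Theorem]\label{main}
Suppose that $q$ satisfies (\ref{cond1}) and (\ref{cond2}).

(i) As $b\to-\infty$, $u_b(\cdot,t)$ converges in $H^{-1}_\loc(\R)$, locally
uniformly in $t\ge0$. The limit $u$ solves the KdV equation in $\Pi_\infty$ in
the sense of distributions, and $u(\cdot,0)=q$.

(ii) For every integer $j\ge0$ and every $0<\tau\le\infty$,
\[
u\in C^j_x(\Pi_\tau)\iff w\in C^j_x(\Pi_\tau).
\]
In this case $\partial_x^nu_b\to\partial_x^nu$ uniformly on compact subsets of
$\Pi_\tau$ for $n\le j$. In particular, $u$ is classical in $\Pi_\tau$ if and
only if $w$ is.
\end{theorem}

Under a mild weight the criterion becomes linear in $q$. Let
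\begin{equation}\label{v}
v(x,t)=(3t)^{-1/3}\int_0^\infty\operatorname{Ai}\big((3t)^{-1/3}(x-s)\big)q(s)\,ds
\end{equation}
be the Airy evolution of $q1_{\R_+}$.

\begin{theorem}\label{linear}
Suppose that $q$ satisfies (\ref{cond1}) and
\begin{equation}\label{condN}
\int_0^\infty(1+x)^N|q(x)|\,dx<\infty,\qquad N\ge0 .
\end{equation}
Then for all integers $1\le j\le4N+3/2$ and all $0<\tau\le\infty$,
\[
u\in C^j_x(\Pi_\tau)\iff v\in C^j_x(\Pi_\tau).
\]
In particular, if $N\ge3/8$, then $u$ is classical in $\Pi_\tau$ if and only
if $v$ is.
\end{theorem}

Since $|\operatorname{Ai}^{(j)}(s)|\le C(1+|s|)^{j/2-1/4}$, we get at once

\begin{corollary}\label{cor}
Under (\ref{cond1}) and (\ref{condN}), $u\in C^j_x(\Pi_\infty)$ for
$1\le j\le2N+1/2$. Thus $N=5/4$ suffices for a global classical solution.
\end{corollary}

None of these ranges can be enlarged.

\begin{theorem}\label{sharp}
There are real profiles $q$, vanishing on $\R_-$, with the following properties.

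(a) $q\in L^2$ and $w$ is smooth in $\Pi_\infty$, but $u\notin C^2_x(\Pi_1)$.

(b) Given $N\ge0$ and an integer $j>4N+3/2$: (\ref{condN}) holds and $v$ is
smooth in $\Pi_\infty$, but $u\notin C^j_x(\Pi_1)$.

(c) Given $N\ge0$ and an integer $j>2N+1/2$: (\ref{condN}) holds, but
$u\notin C^j_x(\Pi_1)$.
\end{theorem}

Let us explain the method and its sources. From \cite{GR} we take the
splitting of $q$ at the origin, the limit $b\to-\infty$, and the language of
Hankel operators. The left reflection coefficient is used for half line data
in \cite{Ry26}, and Weyl functions serve as data for the KdV flow in
\cite{KKZ}. Unlike \cite{GR}, we do not differentiate a Fredholm determinant.
We compare $u$ with a model solution $\partial_xr+r^2$ whose reflection
coefficient is small and retains only the short waves that arrive before time
$\tau$. The comparison is a $\bar\partial$-problem in the spirit of
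\cite{Dyn,MM}, solved by a positivity argument of the type used in
\cite{Zhou}. In the model we pass from the left to the right reflection
coefficient. This is the scalar conjugation of Deift--Zhou \cite{DZ}, and it
disposes of the rough waves that leave near $t=0$. What remains is linear up to
a smoother error. The maximal Hausdorff--Young inequality enters as in the work
of Christ--Kiselev \cite{ChK}. Theorem \ref{main} has a stationary relative in
Simon's comparison of a potential with its $A$-function \cite{Simon}.

Section \ref{not} fixes notation. Section \ref{refl} treats the reflection
coefficient, Section \ref{HO} the model, and Section \ref{comp} the comparison.
Theorems \ref{main}, \ref{linear} and \ref{sharp} are proved in Sections
\ref{pf}, \ref{wt} and \ref{ex}. Section \ref{concl} contains final remarks.

\section{Notations}\label{not}

We write $\langle k\rangle=(1+|k|^2)^{1/2}$ and
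$\|f\|_{L^p_\alpha}=\|\langle\cdot\rangle^\alpha f\|_p$. The Hardy spaces of
the upper half plane $\C^+$ are $H^p_+$, and $\mathbb P_\pm$ are the Riesz
projections. We put $\check f(k)=f(-k)$ and call $f$ \emph{symmetric} if
$f(-\bar k)=\overline{f(k)}$. Further,
\[
\theta=kx+4k^3t,\quad \xi=e^{2i\theta},\quad
\hat f(k)=\int_0^\infty e^{2iks}f(s)\,ds,\quad
W[f]=\frac1\pi\int_\R f\xi^{-1}dk .
\]
Thus $w=W[2ikL]=-\partial_xW[L]$ and $v=W[\hat q]$.

The letter $\lambda$ runs over $1,2,4,\dots$. We fix a standard even dyadic
partition of unity $\chi_\lambda\ge0$, with $\chi_\lambda$ supported in
$I_\lambda=\{\lambda/2\le|k|\le2\lambda\}$ for $\lambda\ge2$, and set
$W_\lambda[f]=W[\chi_\lambda f]$. The symbol $O(\lambda^{-\infty})$ means
$O(\lambda^{-n})$ for all $n$.

We write $f\in\cR^\sigma(\tau)$ if $W_\lambda[f]=O(\lambda^{-\sigma})$ on each
compact subset of $\Pi_\tau$. For $\sigma>0$ we write
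$g\in\cC^\sigma(\Pi_\tau)$ if on each compact rectangle $g=\sum g_\lambda$,
where every $\partial_x^mg_\lambda$ is continuous and $O(\lambda^{m-\sigma})$.
This is the H\"older--Zygmund class in $x$. The following facts are standard.
In them $|f|\le C\langle k\rangle$, and the bounds are locally uniform for
$t>0$.
\begin{itemize}
\item[(P1)] $\cC^\sigma\subset C^m_x$ for $m<\sigma$. If
$W[f]\in C^m_x(\Pi_\tau)+\cC^\sigma(\Pi_\tau)$, then
$f\in\cR^{\min(m,\sigma)}(\tau)$.
\item[(P2)] If $f\in\cR^\sigma(\tau)$, $m\in\mathbb Z$ and $\lambda\ge2$, then
$W_\lambda[k^mf]=O(\lambda^{m-\sigma})$ for $t<\tau$. This remains true for
complex $x$ with $|\im x|\le1/\lambda$.
\item[(P3)] $W_\lambda[k^me^{2iks}]=O(\lambda^{m-1/2})$ uniformly in $s\in\R$.
It is $O(\lambda^{-\infty})$ if $|s-x-12k^2t|\ge c\lambda^2$ on $I_\lambda$.
\end{itemize}
The first two hold because $W_\lambda$ is a convolution in $x$ with a Schwartz
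kernel of width $1/\lambda$. The third is van der Corput's lemma together with
integration by parts.

\section{The left reflection coefficient}\label{refl}

Increasing $p$, we may assume $4/3<p<2$, so that $2<p'<4$. Put
\[
\delta=\tfrac14\min(p'-2,\tfrac12).
\]
Fix $B$ and let $\cQ$ be the set of real $q\in L^1_\loc$ for which the supremum
in (\ref{cond1}) and the norm in (\ref{cond2}) are less than $B$. We give $\cQ$
the topology of $L^1_\loc$.

We recall some Weyl theory \cite{East,Teschl,GR15}. For $q\in\cQ$ the operator
$-\partial_x^2+q$ is limit point at $\pm\infty$ and bounded below by $-h^2$,
where $h$ depends only on $B$. The Weyl solutions have Cauchy data
$(1,\pm m_\pm)$ at $x=0$, and $m_\pm(\zeta)$ are Herglotz functions. The Weyl
matrix
\[
M=\frac1{m_++m_-}\begin{pmatrix}-1&(m_--m_+)/2\\(m_--m_+)/2&m_+m_-\end{pmatrix}
\]
is Herglotz, with a matrix measure $\Sigma$ supported in $[-h^2,\infty)$. These
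functions depend continuously on $q\in\cQ$, locally uniformly off
$[-h^2,\infty)$. The half line operator on $\R_+$ has essential spectrum
$[0,\infty)$, so $m_+$ is not meromorphic in $\C$.

In the sector $0<\arg k<\pi/3$ we have $|ik+m_+|\ge\re k\ge|k|/2$, whence
$|L|\le5$. Therefore $\Lambda(\omega)=L(\omega^{1/3}/2)$ belongs to
$H^\infty_+$.

\begin{proposition}\label{onL}
After increasing $h$, the following holds uniformly for $q\in\cQ$. The function
$L$ is analytic in $\C^+\setminus i(0,h]$, it is $O(1/k)$ for $|k|\ge h$,
$\pi/8\le\arg k\le7\pi/8$, and
\begin{equation}\label{H}
\|\Lambda(\cdot+i)\|_{L^4_{\delta/3}}\le C .
\end{equation}
\end{proposition}

\begin{proof}
By continuity of $m_+$ it suffices to prove the pointwise bound (\ref{Lb})
below for compactly supported $q$. Let $\psi$ be the Weyl solution at $+\infty$
and $\ell=(ik\psi-\psi')/(ik\psi+\psi')$. Then $\ell(0)=L$, and the Riccati
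equation for $\psi'/\psi$ is equivalent to
\begin{equation}\label{ric}
\ell(x)=\frac1{2ik}\int_x^\infty e^{2ik(s-x)}q(s)\,(1+\ell(s))^2ds,\qquad x\ge0.
\end{equation}
By H\"older's inequality,
\[
\frac1{|k|}\int_x^\infty|e^{2ik(s-x)}q(s)|\,ds\le
\varepsilon(k):=\frac{B}{|k|}\big(1+(\im k)^{-1/p'}\big).
\]
If $\varepsilon(k)\le1/4$, the right side of (\ref{ric}) is a contraction of
the ball $\|\ell\|_\infty\le1/2$, and $\|\ell\|_\infty$ is at most twice the
supremum of the term linear in $q$. Integrating by parts against
$e^{-2(s-x)\im k}$ in that term, we find
\begin{equation}\label{Lb}
|L(k)|\le\min\Big\{\varepsilon(k),\frac{q^*(\re k)}{|k|}\Big\},\qquad
q^*(a):=\sup_{0<x<x'}\Big|\int_x^{x'}e^{2ias}q(s)\,ds\Big| .
\end{equation}
Off the imaginary axis $ik+m_+\ne0$, so the first two claims follow.

Now let $8k^3=\omega+i$. As $\omega\to-\infty$ we have $L=O(1/k)$, which is
enough for (\ref{H}). As $\omega\to+\infty$ we have $\im k\asymp|k|^{-2}$, so
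$\varepsilon(k)\to0$. Write $q=q_1+q_2$ on $\R_+$ with
$\|q_1\|_1+\|q_2\|_p<B$. Then (\ref{Lb}) gives
\[
|L|^4\le C|k|^{-4}+C|k|^{-p'}q_2^*(\re k)^{p'} .
\]
The Menshov--Paley--Zygmund inequality states that
$\|q_2^*\|_{p'}\le C_p\|q_2\|_p$ for $p<2$ (see \cite{ChK}). Since
$d\omega\asymp|k|^2d\re k$, $4\delta<1$ and $2+4\delta\le p'$, the integral
$\int|k|^{4\delta}|L|^4d\omega$ is bounded.
\end{proof}

We next cut $L$ according to the time at which its waves reach the origin. Let
$f$ be symmetric, and bounded and analytic for $0<\arg k<\pi/3$. Then
\[
f(k)=\int A(t)e^{i\omega t}dt,\qquad\omega=8k^3,
\]
where $A$ is a tempered distribution supported in $[0,\infty)$. For real
$\eta\in C_c^\infty(\R)$ put
\[
f_\eta(k)=\int\eta(t)A(t)e^{i\omega t}dt\qquad(\re k>0),
\]
and extend $f_\eta$ to $\re k<0$ by symmetry.

As a function of $\omega$, $L_\eta$ is the convolution of $\Lambda(\cdot+i)$
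with a Schwartz function. Hence (\ref{H}) gives, for real $k\neq0$ and
uniformly in $\cQ$,
\begin{equation}\label{Leta}
\|L_\eta\|_{L^4_{1/2+\delta}}\le C,\qquad
|L_\eta(k)|\le C\langle k\rangle^{-\delta},\qquad
|L_\eta'(k)|\le C\langle k\rangle^2 .
\end{equation}
In particular, $\|L_\eta\|_{L^2(I_\lambda)}\le C\lambda^{-1/4}$. It follows that
$L_\eta$ depends continuously on $q\in\cQ$, both in $L^2(\R)$ and uniformly on
bounded sets of complex $k$. If $\eta=1$ near $[0,\tau']$, then by the
Paley--Wiener theorem
\begin{equation}\label{late}
|L(k)-L_\eta(k)|\le Ce^{-\tau'\im8k^3},\qquad0<\arg k<\pi/3 .
\end{equation}

\begin{lemma}\label{window}
Let $f$ be as above.

(a) Let $\epsilon>0$, $m\in\mathbb Z$, and let $t$ range over a compact subset
of the interior of $\{\eta=1\}$. Then
$W_\lambda[k^m(f-f_\eta)]=O(\lambda^{-\infty})$ uniformly for
$|x|\le\lambda^{2-\epsilon}$.

(b) If $f\in\cR^\sigma(\tau)$ and $\operatorname{supp}\eta\subset(0,\tau)$, then
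$\|f_\eta\|_{L^2(I_\lambda)}=O(\lambda^{1-\sigma})$.
\end{lemma}

\begin{proof}
By symmetry we consider only $k>0$, and we use $\omega$ as the variable.

(a) The bounded function $(f-f_\eta)e^{-i\omega t}$ has its spectrum at a
positive distance from zero, so it has bounded primitives of all orders. Each
$\omega$-derivative of the remaining factor $\chi_\lambda k^{m-2}e^{-2ikx}$
gains $\lambda^{-\min(\epsilon,3)}$. Integrate by parts.

(b) Let $A_\lambda$ be obtained from $A$ by a smooth frequency cutoff to
$\omega\asymp\lambda^3$ that equals one for $\lambda/4\le k\le4\lambda$. Since
$d\omega=24k^2dk$, the function $\lambda^{-2}A_\lambda$ is the convolution of a
normalized Schwartz kernel of width $\lambda^{-3}$ with a sum of boundedly many
$W_\mu[f](0,\cdot)$, $\mu\asymp\lambda$. These are $O(\lambda)$ everywhere and
$O(\lambda^{-\sigma})$ near $\operatorname{supp}\eta$. Thus
$\|\eta A_\lambda\|_2=O(\lambda^{2-\sigma})$. On $I_\lambda$ the function
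$f_\eta$ differs by $O(\lambda^{-\infty})$ from the Fourier transform of
$\eta A_\lambda$. Apply Plancherel's theorem and return to the variable $k$.
\end{proof}

\section{Hankel operators with small symbols}\label{HO}

Put
\[
\K f(k)=\frac1{2\pi i}\int_\R\frac{f(s)\,ds}{s+k},\qquad k\in\C^+ .
\]
On the real line $\K f(k)=-(\mathbb P_-f)(-k)$, so $f\mapsto-\K(\varphi f)$ is
the Hankel operator on $H^2_+$ with symbol $\varphi$. We have
$\int f\,\K g=\int g\,\K f$. The operator $\K$ is a contraction of $L^2$, and it
is bounded on $L^4_{1/2+\delta}$ and $L^2_{2\delta}$, since these are
Muckenhoupt weights. Fix $c_0>0$ so that
$e^4c_0\max(1,\|\K\|_{L^4_{1/2+\delta}})\le1/2$.

For $\varphi\in L^2$ with $\|\varphi\|_\infty\le1/2$, let $y=y[\varphi]$ be the
solution of
\[
y=1+\K(\varphi y),\qquad y\in1+H^2_+ ,
\]
given by the Neumann series. It is the only $y\in1+H^2_+$ with
$\check y+\varphi y\in1+H^2_+$. Put
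$y^\pm=\frac12(y[\varphi]\pm y[-\varphi])$. If also $\varphi\in L^1$, put
\[
\cS[\varphi]=\frac1\pi\int_\R\varphi\,y^+dk .
\]
The symmetry of $\K$ gives
$\int\varphi_1y_1-\int\varphi_0y_0=\int(\varphi_1-\varphi_0)y_1y_0$ for
$y_i=y[\varphi_i]$. Hence
\begin{equation}\label{two}
\cS[\varphi_1]-\cS[\varphi_0]=\frac1\pi\int_\R(\varphi_1-\varphi_0)\,Y\,dk,
\qquad Y=y_1^+y_0^++y_1^-y_0^- .
\end{equation}

Call a function \emph{tame} if for real $|k|\ge1$ it equals $1+c/k+g(k)$, with
$c$ a constant and $g\in L^2_{1+2\delta}$. If $f\in L^2_{1+2\delta}$, then
$1+\K f$ is tame, because
\begin{equation}\label{mom}
\K f(k)=\frac1{2\pi ik}\int_\R f-\frac1k\,\K(sf(s))(k).
\end{equation}

\begin{lemma}\label{tame}
Let $\varphi_0,\varphi_1\in L^4_{1/2+\delta}$ and
$\|\varphi_i\|_\infty\le e^4c_0$. Then $Y$ is tame, and
$|Y(k)|\le C(1+1/\im k)$ in $\C^+$. All bounds depend only on the norms of
$\varphi_0$ and $\varphi_1$.
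\end{lemma}

\begin{proof}
By the Neumann series, $y_i^+-1$ and $y_i^-$ are bounded in $H^2_+$ and in
$L^4_{1/2+\delta}$. This gives the bound in $\C^+$, and it shows that the
product of any two of these functions lies in $L^2_{1+2\delta}$. Finally,
$y_i^+=1+\K(\varphi_iy_i^-)$ is tame by (\ref{mom}).
\end{proof}

We now define the model. Let $\rho\in L^2$ be symmetric, with
$\|\rho\|_\infty\le1/2$. Put $\varphi=\rho\xi^{-1}$ and
\[
y=y[\varphi],\quad\tilde y=y[-\varphi],\quad z=\check y+\varphi y,\quad
\tilde z=\check{\tilde y}-\varphi\tilde y .
\]
All four functions lie in $1+H^2_+$. Set
\begin{equation}\label{model}
\Psi=\begin{pmatrix}y&z\\-ik\tilde y&ik\tilde z\end{pmatrix}
\begin{pmatrix}e^{-i\theta}&0\\0&e^{i\theta}\end{pmatrix},\qquad
r=-\cS[\rho\xi^{-1}] .
\end{equation}
The function $y\tilde z+\tilde yz-2\in H^1_++H^2_+$ is even on $\R$, hence
zero. So $\det\Psi=2ik$. If $\rho\notin L^1$, we read $\cS[\rho\xi^{-1}]$ as
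$W[\rho]+\frac1\pi\int\varphi(y^+-1)$, and $\cS[\rho\xi]$ similarly.

From $y_1-y_0=(1-\K\varphi_1)^{-1}\K((\varphi_1-\varphi_0)y_0)$ and dominated
convergence, $y-1\in L^2$ depends continuously on $x$, $t$ and $\rho\in L^2$.
Therefore $r(\cdot,t)\in L^2_\loc$ depends continuously on $t$ and $\rho$.

For Schwartz $\rho$ this is the classical inverse scattering construction for
the defocusing modified KdV equation (see \cite{DZ}). We use the following
facts about it. The function $r$ is Schwartz in $x$. The functions
$y,\tilde y,z,\tilde z$ are $1+O(1/k)$ in $\overline{\C^+}$, and
\begin{equation}\label{ZS}
\partial_x\Psi=\begin{pmatrix}r&1\\-k^2&-r\end{pmatrix}\Psi .
\end{equation}
The Miura transform $\partial_xr+r^2$ solves the KdV equation. It has no bound
states, and its left reflection coefficient at $t=0$ is $\rho$.

\begin{proposition}\label{onmodel}
(a) Let $T=\exp(-\K\log(1-|\rho|^2))$. Then $|T|\le1$ in $\C^+$ and
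\begin{equation}\label{right}
r=\cS[\rho_R\xi],\qquad\rho_R=-T^2\frac{\bar\rho}{1-|\rho|^2},\qquad
|\rho_R|=|\rho| .
\end{equation}
If $\rho\in L^4_{1/2+\delta}$, then $T^2$ is tame.

(b) Suppose that $|\rho'|\le C\langle k\rangle^2$. Then $y,\tilde y,z,\tilde z$
are continuous and polynomially bounded in $\overline{\C^+}$. As long as $C$
stays bounded, they depend continuously on $x$, $t$ and $\rho\in L^2$, locally
uniformly in $\overline{\C^+}$.
\end{proposition}

\begin{proof}
(a) The function $\log(1-|\rho|^2)$ is even, so $T$ is the outer function with
$T\check T=|T|^2=1-|\rho|^2$, and $T^{\pm1}\in1+H^2_+$. From the definition of
$z$ we get $\check z-\bar\rho\xi z=(1-|\rho|^2)y$. Dividing by $\check T$, we
see that $z/T=y[\rho_R\xi]$. Likewise $\tilde z/T=y[-\rho_R\xi]$.

Let $\rho\in L^1$, and compute the limit of $ik(z-\tilde z)$ as $k\to i\infty$
in two ways. The formula $z-\tilde z=\mathbb P_+(\varphi(y+\tilde y))$ gives
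$-\cS[\rho\xi^{-1}]$. The formulas just proved give $\cS[\rho_R\xi]$. For
general $\rho$, approximate it by $\rho1_{(-n,n)}$.

If $\rho\in L^4_{1/2+\delta}$, then (\ref{mom}) gives $\log T^2=c/k+g$, with
$c$ imaginary and $g\in L^2_{1+2\delta}$ for $|k|\ge1$. Since
$|T^2-e^{c/k}|\le|g|$ and $4\delta<1$, the function $T^2$ is tame.

(b) As $\K$ annihilates $H^2_+$,
\[
y(k)-1=\K\varphi(k)+\frac1{2\pi i}\int_\R
\frac{\varphi(s)-\varphi(-\re k)}{s+k}\,(y(s)-1)\,ds .
\]
The fraction under the integral is at most
$C\langle k\rangle^2\langle s+\re k\rangle^{-1}$, and $\K\varphi$ is the Cauchy
integral of a locally Lipschitz $L^2$ function. This proves the claims for $y$.
They follow for $z$ on the real line. They extend to $\C^+$ because
$(k+i)^{-n}z$ is the Poisson integral of its boundary values. The functions
$\tilde y$ and $\tilde z$ are treated in the same way.
\end{proof}

\section{The comparison principle}\label{comp}

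Fix $0<\tau'<\tau$ and a real $\eta\in C_c^\infty(-\infty,\tau)$ equal to one
near $[0,\tau']$. Throughout this section $(x,t)$ belongs to
\[
\mathcal D=\Pi_{\tau'}\cup(\R_+\times\{0\}).
\]
By (\ref{Leta}) there is $k_0>h$ such that $|L_\eta(k)|\le c_0$ for real
$|k|\ge k_0$ and all $q\in\cQ$. Let $0\le\kappa\le1$ be a smooth function of
$|k|$ that vanishes for $|k|\le k_0$ and equals one for $|k|\ge2k_0$. We use
the model (\ref{model}) with
\[
\rho=\kappa L_\eta|_\R .
\]
Note that it depends only on $q|_{\R_+}$. The left half line enters through
\[
G=\frac{(ik-m_-)(ik+m_+)}{2ik(m_++m_-)}=\frac{k^2M^{11}-2ikM^{12}-M^{22}}{2ik},
\]
a variant of the function $G$ in \cite[Proposition 3.1]{GR}. By the Herglotz
representation of $M$, for $|k|\ge k_0$ the function $G$ is bounded by a
polynomial in $|k|$ and $1/\operatorname{dist}(k^2,\R_+)$.

Let $0\le\alpha\le1$ be a smooth symmetric function of $\arg k$ that vanishes
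for $0\le\arg k\le\pi/8$ and equals one for $\pi/4\le\arg k\le\pi/2$. In
$\overline{\C^+}$ put
\[
\mathcal L=\kappa(\alpha L+(1-\alpha)L_\eta),\qquad\mathcal G=\kappa\alpha G,\qquad
J=\begin{pmatrix}1&\mathcal L\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \mathcal G&1\end{pmatrix}.
\]
On the real line $\mathcal L=\rho$ and $\mathcal G=0$. There the second column
of $\Psi J^{-1}$ is obtained from the first by the substitution $k\to-k$.
Consequently, if $F$ is an entire function, the row
\begin{equation}\label{EF}
E=(\check F,F)\,J\Psi^{-1}
\end{equation}
is a continuous function of $\zeta=k^2\in\C$. (Near $\zeta=0$ it is analytic
and $O(|\zeta|^{-1/2})$, so the singularity is removable.) With
$\bar\partial=\partial/\partial\bar\zeta$, it satisfies
\begin{equation}\label{dbar}
\bar\partial E=EV,\qquad V=\Psi J^{-1}(\bar\partial J)\Psi^{-1}.
\end{equation}
Conversely, by Weyl's lemma and Morera's theorem, every continuous solution of
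(\ref{dbar}) has the form (\ref{EF}) with $F$ entire.

The matrix $V$ vanishes for $|k|<k_0$. Each of its entries is a sum of terms
containing $\xi^{-1}\bar\partial\mathcal L$ or $\xi\bar\partial\mathcal G$. The
other factors are $\xi\mathcal G$, $1/k$ and entries of the first matrix in
(\ref{model}). For $|k|>2k_0$ the functions $\bar\partial\mathcal L$ and
$\bar\partial\mathcal G$ are supported in the sector $\pi/8\le\arg k\le\pi/4$
and its mirror image. In this sector $\im k^3\ge c|k|^3$. So (\ref{late}) and
Proposition \ref{onmodel}(b) give
\begin{equation}\label{Vb}
|V|\le Ce^{-c|k|}
\end{equation}
locally uniformly on $\mathcal D\times\cQ$. They also show that $V$ depends
continuously on $(x,t,q)$, locally uniformly in $k$.

\begin{lemma}\label{vanish}
A continuous solution of (\ref{dbar}) that tends to zero at infinity is
identically zero.
\end{lemma}

\begin{proof}
Since $V(\bar\zeta)=\overline{V(\zeta)}$, we may assume that
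$E(\bar\zeta)=\overline{E(\zeta)}$. By (\ref{Vb}), $E=O(1/\zeta)$. Write the
function $F$ of (\ref{EF}) as $c_1(\zeta)+ikc_2(\zeta)$, where
$\mathbf c=(c_1,c_2)^\top$ is real entire. Put
\[
\psi_+=F+L\check F=\frac{2ik(c_1+m_+c_2)}{ik+m_+},\qquad
\psi_-=\check F+G\psi_+=\frac{(ik+m_+)(c_1-m_-c_2)}{m_++m_-}.
\]
Then $g:=\mathbf c^\top M\mathbf c=-\psi_+\psi_-/(2ik)$.

\emph{Step 1: growth.} By symmetry it is enough to consider large $k$ in the
first quadrant. For $\arg k\ge\pi/4$ we have $(\psi_-,\psi_+)=E\Psi$. Hence
$e^{\mp i\theta}\psi_\pm=O(1/k)$ and $g=O(|\zeta|^{-3/2})$ there.

For $\arg k\le\pi/4$ the functions $\xi$ and $(L-\mathcal L)\xi^{-1}$ are
bounded, and $\mathcal G$ is polynomially bounded. From
$(\check F,F)=E\Psi J^{-1}$ we see that $e^{i\theta}\check F$ and
$e^{-i\theta}\psi_+$ are polynomially bounded. In the part of this sector where
$\im8k^3\ge1$, the function $G$ is polynomially bounded, and hence so is $g$. In
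the part where $\im8k^3\le1$, we have $|e^{i\theta}|\asymp1$, so $\mathbf c$ is
polynomially bounded.

\emph{Step 2: positivity.} Let $\gamma$ be the boundary of
$\{\re\zeta<0,\ |\zeta|>R\}$, with $R$ large. By Step 1,
$\int_\gamma g\,d\zeta=0$. Therefore, for every $n$,
\[
\int_\gamma(1+\epsilon\zeta)^{-n}g\,d\zeta\to0\qquad(\epsilon\to+0).
\]
For large $n$, Step 1 allows us to move the two rays of $\gamma$ to the curve
$\im8k^3=1$ and its conjugate. We then insert the Herglotz representation of
$M$ and apply the theorems of Fubini and Cauchy. The integral becomes
$\pm2\pi i\int(1+\epsilon\mu)^{-n}\mathbf c(\mu)^\top d\Sigma(\mu)\mathbf c(\mu)$.
Since $\Sigma\ge0$, Fatou's lemma gives $d\Sigma(\mu)\mathbf c(\mu)=0$.

It follows that $M\mathbf c$ is entire. Indeed, in the part of the Herglotz
integral over a bounded interval we may replace $\mathbf c(\zeta)$ with
$\mathbf c(\zeta)-\mathbf c(\mu)$. Now
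\[
\Omega:=\frac{c_1-m_-c_2}{m_++m_-}=-(M\mathbf c)_1-\frac{c_2}2,\qquad
m_+\Omega=\frac{c_1}2-(M\mathbf c)_2 .
\]
Both functions are entire, while $m_+$ is not meromorphic. Hence
$\Omega\equiv0$, that is, $\psi_-\equiv0$.

\emph{Step 3.} We now have $\check F=-G\psi_+$ and $F=(1+LG)\psi_+$. By Step 1,
$|F|+|\check F|\le C|k|^n|e^{i\theta}|$ for some $n$ and all large $k\in\C^+$.
If $t=0$, then $x>0$, so $F$ is a polynomial that decays along the imaginary
axis. Thus $F=0$. If $t>0$, then $(1+\zeta)^{-n}F(\sqrt\zeta)$ is bounded in the
right half plane and is $O(e^{-c|\zeta|^{3/2}})$ on its boundary. Its
logarithmic integral diverges, and again $F=0$.
\end{proof}

By (\ref{Vb}), the operator
$E\mapsto\frac1\pi\iint E(\zeta')V(\zeta')(\zeta-\zeta')^{-1}dA(\zeta')$ is
compact on bounded continuous functions, and it depends continuously in norm on
$(x,t,q)$. By Lemma \ref{vanish} and the Fredholm alternative, (\ref{dbar}) has
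a unique matrix solution $\mathcal E$ tending to the identity $I$. By Liouville's
theorem, every bounded solution is $\mathcal E$ multiplied on the left by its
limit at infinity. Expanding the Cauchy kernel, we get an asymptotic series
$\mathcal E\sim I+\sum_{n\ge1}\mathcal E_n\zeta^{-n}$, whose coefficients are
continuous on $\mathcal D\times\cQ$.

Let $\mathcal N=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and
$\mathcal A=\left(\begin{smallmatrix}r&1\\0&-r\end{smallmatrix}\right)$. Define
$E_n$, $d$ and $u[q]$ by
\begin{gather}
(I-\mathcal E_1^{12}\mathcal N)\,\mathcal E\sim\sum_{n\ge0}E_n\zeta^{-n},\notag\\
d=-4rE_1^{12}+2(E_1^{11}-E_1^{22}),\qquad u[q]=\partial_xr+r^2+d .\label{uq}
\end{gather}
Then $u[q](\cdot,t)\in H^{-1}_\loc$ depends continuously on $t$ and $q\in\cQ$.

\begin{theorem}[comparison principle]\label{compare}
If $q\in\cQ$ vanishes near $-\infty$, then $u[q]$ coincides in $\mathcal D$ with
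the Killip--Visan solution. For all $q\in\cQ$ and $n\ge0$,
\begin{equation}\label{sys}
\partial_xE_n=[\mathcal A,E_n]-[\mathcal N,E_{n+1}]+d\,\mathcal NE_n .
\end{equation}
Moreover, for every $j\ge0$,
\begin{equation}\label{ur}
u[q]\in C^j_x(\Pi_{\tau'})\iff r\in C^{j+1}_x(\Pi_{\tau'}).
\end{equation}
\end{theorem}

\begin{proof}
First let $q\in C_c^\infty(\R\setminus\{0\})$, and let $u$ be the Schwartz
solution. We use classical scattering theory \cite{DT}. As $k\to\infty$ in
$\overline{\C^+}$, the function $L$ decreases rapidly and $G=O(1/k)$. Hence
$\rho$ is Schwartz. The Phragm\'en--Lindel\"of principle then improves
(\ref{late}) by a factor $O(1/k)$.

Let $F(x,t,k)$ solve the Lax equations
\[
-\partial_x^2F+uF=k^2F,\qquad\partial_tF=(2u+4k^2)\partial_xF-(\partial_xu)F,
\]
with $F=1$ and $\partial_xF=ik$ at $x=t=0$. It is entire in $k$. The functions
$\psi_+=F+L\check F$ and $\psi_-=\check F+G\psi_+$ are Weyl solutions, equal to
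$1+O(1/k)$ at the origin. So they are the Jost solutions of $u(\cdot,t)$
multiplied by $e^{\pm4ik^3t}(1+O(1/k))$. Thus
\[
e^{\mp i\theta}\psi_\pm=1+O(1/k),\qquad
e^{\mp i\theta}\partial_x\psi_\pm=\pm ik+O(1).
\]
Where $\alpha\ne1$, the functions $\xi G$ and $(L-\mathcal L)\xi^{-1}$ are
$O(1/k)$. Therefore the two entries of $(\check F,F)J$ have the same asymptotics
as $\psi_-$ and $\psi_+$, uniformly in $\overline{\C^+}$. It follows that
\[
E=\begin{pmatrix}\check F&F\\(\partial_x-r)\check F&(\partial_x-r)F\end{pmatrix}J\Psi^{-1}
=\begin{pmatrix}1+O(1/k)&O(1/k^2)\\O(1)&1+O(1/k)\end{pmatrix}.
\]
The rows of $E$ have the form (\ref{EF}). Hence
$E=(I+\beta\mathcal N)\mathcal E$ for some $\beta(x,t)$.

Put $d=u-\partial_xr-r^2$. The first Lax equation and (\ref{ZS}) give
\[
\partial_xE=[\mathcal A-\zeta\mathcal N,E]+d\,\mathcal NE .
\]
Inserting the asymptotic series of $E$ into the integrated form of this
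equation yields (\ref{sys}) for its coefficients. The entries $11$ and $21$ for
$n=0$, and the entry $12$ for $n=1$, read
\[
\beta=-E_1^{12},\qquad\partial_x\beta=d-2r\beta-E_1^{11}+E_1^{22},\qquad
\partial_xE_1^{12}=2rE_1^{12}+E_1^{22}-E_1^{11}.
\]
So $E_n$ and $d$ are the quantities in (\ref{uq}), and $u=u[q]$.

If $q\in\cQ$ vanishes near $-\infty$, approximate it by such smooth profiles in
the norm of $L^1+L^p$. They eventually lie in $\cQ$ and converge in $H^{-1}$, so
the first claim follows by continuity. Also $q_b\to q$ in $\cQ$ for every
$q\in\cQ$. Hence (\ref{sys}), integrated in $x$, extends to all of $\cQ$.

By (\ref{sys}) and induction, $r\in C^m_x$ implies $E_n\in C^{m+1}_x$ for all
$n$, and so $d\in C^m_x$. This proves the implication from right to left in
(\ref{ur}). Conversely, let $u[q]\in C^j_x$. Then $\partial_xr=u[q]-r^2-d$ is
continuous in $t$ with values in $L^1_\loc$, so $r$ is continuous. The same
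equation shows that $r\in C^m_x$ implies $r\in C^{m+1}_x$ as long as $m\le j$.
\end{proof}

\section{Proof of the Main Theorem}\label{pf}

It remains to compare $r$ with the linear wave $-W[L]$. We keep the notation of
Section \ref{comp}.

\begin{proposition}\label{gain}
Suppose that either $\sigma=0$, or $\sigma>0$ and $L\in\cR^\sigma(\tau)$. Then
\[
r+W[L]\in\cC^{\sigma+2\delta}(\Pi_{\tau'}).
\]
\end{proposition}

\begin{proof}
Let $(x,t)$ range over a compact rectangle in $\Pi_{\tau'}$, on which
$t\ge t_0>0$. Choose an integer $n$ with $2n\delta\ge\sigma+2$. Let $\eta_0$
equal one near zero and be supported in $|t|<t_0/(4n)$. Put
$\eta_1=(\eta-\eta_0)1_{\R_+}\in C_c^\infty(0,\tau)$. Then
\[
\rho=\rho_0+\rho_1,\qquad\rho_i=\kappa L_{\eta_i}.
\]
The part $\rho_0$ consists of the waves that leave at early times, and we know
nothing about it beyond (\ref{Leta}). For $\rho_1$ we have
\begin{equation}\label{good}
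\|\rho_1\|_{L^2(I_\lambda)}=O(\lambda^{1-\sigma}),\qquad
W_\lambda[\rho_1/k]=O(\lambda^{-\sigma-2\delta})\quad(|\im x|\le1/\lambda).
\end{equation}
For $\sigma>0$ this follows from Lemma \ref{window} and (P2). For $\sigma=0$ it
follows from $\|\rho_1\|_{L^2(I_\lambda)}=O(\lambda^{-1/4})$.

By (\ref{right}), $r=\sum r_\lambda$, where
\[
r_\lambda=\cS\Big[\sum_{\mu\le\lambda}\chi_\mu\rho_R\xi\Big]
-\cS\Big[\sum_{\mu<\lambda}\chi_\mu\rho_R\xi\Big].
\]
We allow $x$ to be complex, with $|\im x|\le1/\lambda$. Both symbols are then
bounded by $e^4|\rho|$, so $r_\lambda$ is analytic in $x$ and Lemma \ref{tame}
applies. By (\ref{two}),
\begin{equation}\label{block}
r_\lambda=-\frac1\pi\int_\R\chi_\lambda\,\frac{\bar\rho}{1-|\rho|^2}\,\xi\,Z\,dk,
\qquad Z=T^2Y .
\end{equation}
The function $Z$ is analytic in $\C^+$ and $O(1+1/\im k)$ there. It is tame,
since $T^2$ is tame and bounded and $Y$ is tame. These bounds are uniform in
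$\lambda$, $x$ and $t$.

Let $\lambda$ be large and put $\Theta=\bar\rho_0\sum_{m<n}|\rho_0|^{2m}$. By
(\ref{Leta}), on $I_\lambda$
\begin{equation}\label{split}
\frac{\bar\rho}{1-|\rho|^2}=\Theta+\bar\rho_1
+O\big(|\rho_1|(|\rho|^2+|\rho_0|^2)\big)+O(\lambda^{-2n\delta}).
\end{equation}
We insert the four terms into (\ref{block}).

Consider $\Theta$ for $k>0$; the case $k<0$ is symmetric. As a function of
$\omega=8k^3$, it is bounded on $\R$ and entire of exponential type at most
$t_0/2$. Hence $|\Theta\xi|\le Ce^{-c\lambda^2\im k}$ in the rectangle
$\lambda/2\le\re k\le2\lambda$, $0\le\im k\le\lambda/10$. For any $m$, the
cutoff $\chi_\lambda$ has an extension supported in this rectangle whose
$\bar k$-derivative is $O(\lambda^{-1}(\im k/\lambda)^m)$. By the Cauchy--Green
formula, the contribution of $\Theta$ is at most
\[
C\int_0^\infty(s/\lambda)^m(1+1/s)\,e^{-c\lambda^2s}ds=O(\lambda^{-m}).
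\]

Since $Z=1+c/k+g$ is tame, we have
$\|g\|_{L^2(I_\lambda)}=O(\lambda^{-1-2\delta})$ and
$\|Z\|_{L^1(I_\lambda)}=O(\lambda)$. So the last term of (\ref{split})
contributes $O(\lambda^{-\sigma-1})$. By (\ref{Leta}), the norm of
$(|\rho|^2+|\rho_0|^2)Z$ in $L^2(I_\lambda)$ is $O(\lambda^{-1-2\delta})$. By
(\ref{good}), the third term contributes $O(\lambda^{-\sigma-2\delta})$.
Finally, after the substitution $k\to-k$, the term $\bar\rho_1$ contributes
\[
-W_\lambda[\rho_1]+c\,W_\lambda[\rho_1/k]
+O(\lambda^{-1-2\delta}\|\rho_1\|_{L^2(I_\lambda)}).
\]
Altogether, $r_\lambda+W_\lambda[\rho_1]=O(\lambda^{-\sigma-2\delta})$ for
$|\im x|\le1/\lambda$. By Cauchy's inequalities, the $m$-th $x$-derivative of
this function is $O(\lambda^{m-\sigma-2\delta})$ for real $x$. By Lemma
\ref{window}(a), we may replace $\rho_1$ with $L$ in these bounds. Summation
over $\lambda$ completes the proof.
\end{proof}

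\begin{proof}[Proof of Theorem \ref{main}]
Choose $B$ so that $q\in\cQ$. By Theorem \ref{compare},
$u_b=u[q_b]\to u[q]=:u$ in $\mathcal D$, and $\tau'$ is arbitrary. The
hypotheses are translation invariant, so the restriction $x>0$ at $t=0$ can be
dropped. This proves the convergence in (i) and the initial condition.

The function $r$ is the same for $q$ and for all $q_b$ with $b<0$. Hence
\begin{equation}\label{diff}
u_b-u=d[q_b]-d[q]\to0\quad\text{in }L^2_\loc(\Pi_{\tau'}).
\end{equation}
Since each $u_b$ is a distributional solution in $L^2_\loc$, so is $u$. In
particular, $u$ is classical as soon as $u\in C^3_x$.

Suppose that $w\in C^j_x(\Pi_\tau)$. Then $W[L]\in C^{j+1}_x(\Pi_\tau)$, so
$L\in\cR^{j+1}(\tau)$ by (P1). Proposition \ref{gain} gives
$r\in C^{j+1}_x(\Pi_{\tau'})$, and (\ref{ur}) gives $u\in C^j_x(\Pi_{\tau'})$.
Let $\tau'\to\tau$.

Conversely, suppose that $u\in C^j_x(\Pi_\tau)$. For every $\tau'<\tau$ the
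corresponding $r$ lies in $C^{j+1}_x(\Pi_{\tau'})$. If the hypothesis of
Proposition \ref{gain} holds for some $\sigma$, then by (P1)
$L\in\cR^{\min(j+1,\sigma+2\delta)}(\tau')$. This is true for all $\tau'<\tau$,
hence for $\tau$ itself. Starting from $\sigma=0$, we reach $\sigma=j+1$ in
finitely many steps. One more application gives $W[L]\in C^{j+1}_x(\Pi_\tau)$,
that is, $w\in C^j_x(\Pi_\tau)$.

In this situation $E_n[q_b]\to E_n[q]$ locally uniformly. By (\ref{sys}) and
induction, the $x$-derivatives of order at most $j+1$ converge as well. By
(\ref{uq}), the same holds for $u_b-u=d[q_b]-d[q]$.
\end{proof}

\section{Weighted initial data}\label{wt}

Assume (\ref{condN}) and put $Q(s)=\int_s^\infty q$ for $s\ge0$. Iteration of
(\ref{ric}) gives
\[
L=\sum_{n\ge1}(2ik)^{-n}\ell_n,
\]
where $\ell_n$ is a sum of at most $4^n$ integrals
\begin{equation}\label{tree}
\int_De^{2ik\Phi(s)}q(s_1)\cdots q(s_n)\,ds .
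\end{equation}
Here the variables sit at the vertices of a rooted tree in which the $i$-th
vertex has $\nu_i\le2$ children. The domain $D\subset\R_+^n$ is defined by
requiring each variable to exceed that of its parent, and
$\Phi=\sum(1-\nu_i)s_i$. The series converges uniformly for $\im k\ge0$ and
large $|k|$. We take $k_0$ so large that this covers the support of $\kappa$.
The first two terms are
\[
\ell_1=\hat q,\qquad\ell_2=2Q(0)\hat q-2\widehat{qQ}.
\]
Put $v_2=-2W[\kappa\widehat{qQ}/(2ik)]$.

\begin{lemma}\label{born}
If $\sigma\ge0$ and $\hat q\in\cR^\sigma(\tau)$, then
$w-v-v_2\in\cC^{\min(\sigma+1/2,\,4N+2)}(\Pi_\tau)$.
\end{lemma}

\begin{proof}
Bounded frequencies contribute a smooth function. By (P2), the term
$2Q(0)\hat q$ contributes an element of $\cC^{\sigma+1}$. The terms with
$n\ge n_0$ together contribute $O(\lambda^{2-n_0})$ to $W_\lambda[2ikL]$. So, by
(P2), it suffices to prove that for fixed $n\ge3$ each integral $f$ of the form
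(\ref{tree}) satisfies
\[
W_\lambda[k^{1-n}f]=O(\lambda^{-\sigma-1/2}+\lambda^{-4N-2}).
\]
Let $X=\lambda^{2-\epsilon}$, where $0<\epsilon<1$ and $4N\epsilon\le1$. Split
$D$ according to the number of variables that exceed $X$.

If there are none, then $|\Phi|\le nX$. By (P3) this part contributes
$O(\lambda^{-\infty})$.

The set where there are at least two has mass $O(X^{-2N})$ with respect to
$\prod|q(s_i)|\,ds$. By (P3) it contributes
$O(\lambda^{-5/2}X^{-2N})=O(\lambda^{-4N-2})$.

If there is exactly one, it has no children, and its only constraint is that it
exceeds $X$. This part of $f$ therefore equals
\[
\int e^{2ika}d\mu(a)\int_X^\infty e^{2iks}q(s)\,ds ,
\]
where the measure $\mu$ has bounded total variation and is supported in
$|a|\le nX$. By (P3), we may replace the last integral with $\hat q$ at the cost
of $O(\lambda^{-\infty})$. Take $\eta\in C_c^\infty(0,\tau)$ equal to one near
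the times under consideration. By Lemma \ref{window},
\[
|W_\lambda[k^{1-n}\hat q](x-a,t)|\le
C\lambda^{-2}\|(\hat q)_\eta\|_{L^1(I_\lambda)}+O(\lambda^{-\infty})
=O(\lambda^{-\sigma-1/2}).
\]
Integration with respect to $\mu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Since $Q(s)=O(\langle s\rangle^{-N})$, we have $qQ\in L^1_{2N}(\R_+)$. Up to a
smooth function, $\partial_xv_2$ is the Airy evolution of $2qQ1_{\R_+}$. The
condition $j\le4N+3/2$ means that $2N\ge(j-1)/2-1/4$. So the bound on
$\operatorname{Ai}^{(j-1)}$ gives $v_2\in C^j_x(\Pi_\infty)$. Also $4N+2>j$.

If $v\in C^j_x(\Pi_\tau)$, then Lemma \ref{born} with $\sigma=j$ gives
$w\in C^j_x(\Pi_\tau)$. Conversely, let $w\in C^j_x(\Pi_\tau)$. By (P3),
$\hat q\in\cR^0(\tau)$. By Lemma \ref{born} and (P1),
$\hat q\in\cR^\sigma(\tau)$ implies $\hat q\in\cR^{\min(j,\sigma+1/2)}(\tau)$.
Thus $\hat q\in\cR^j(\tau)$, and the lemma gives $v\in C^j_x(\Pi_\tau)$. It
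remains to apply Theorem \ref{main}.
\end{proof}

\section{Sharpness}\label{ex}

In this section we prove Theorem \ref{sharp}. Let $\phi\in C^\infty(\R)$ be
positive on $(0,1)$ and zero elsewhere, with $\int\phi=1$. We need two facts
about the linear flow.

(L1) Let $f_n$ be supported in $[0,X_n]$, with $\sum\|f_n\|_1<\infty$. Suppose
that $k_n$ grows at least geometrically, that $X_n/k_n^2\to0$, and that
$\hat f_n=O(k_n^{-\infty})$ for $|k|\le k_n/2$. Then $W[\sum\hat f_n]$ is smooth
in $\Pi_\infty$. Indeed, on a compact set $W_\lambda[\hat f_n]$ is
$O(k_n^{-\infty})$ for $\lambda\le k_n/4$. For $\lambda>k_n/4$ it is
$O(\lambda^{-\infty})\|f_n\|_1$ by (P3).

(L2) Let $\lambda_n=16^n$, $a>0$, and
$f(s)=\sum_{n\ge1}\lambda_n^{1-a}\phi_1(\lambda_n(s-\lambda_n^2))$, where
$\phi_1$ is $\phi$ or $\phi^2$. Then $W[\hat f]\notin C^j_x(\Pi_1)$ for
$j>a+1/2$. To see this, consider $W_{\lambda_n}[\hat f]$ at $t=1/12$,
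$|x|\le1$. By (P3), all terms but the $n$-th contribute
$O(\lambda_n^{-\infty})$. The $n$-th has the stationary points
$k=\pm(\lambda_n^2-x)^{1/2}$, and $\hat\phi_1(1)\ne0$ because its imaginary part
is positive. By stationary phase it equals
$c\lambda_n^{-a-1/2}(\cos(2\lambda_nx+\mathrm{const})+o(1))$ with $c\ne0$. Now
use (P1).

\begin{proof}[Proof of (c)]
Increasing $N$, we may assume $2N+1/2<j\le4N+3/2$. Take $q=f$ from (L2) with
$2N<a<j-1/2$, and apply Theorem \ref{linear}.
\end{proof}

\begin{proof}[Proof of (b)]
Increasing $N$, we may assume $4N+3/2<j<4N+2$. For small $\epsilon>0$ put
$q=-Q'$, where
\[
Q(s)=\sum_{n\ge1}\lambda_n^{-2N-2\epsilon}\phi(\lambda_n(s-\lambda_n^2))
\cos(\lambda_n^{1+\epsilon}s).
\]
The $n$-th term of $q$ has $L^1$ norm $O(\lambda_n^{-2N-\epsilon})$, so
(\ref{condN}) holds. By (L1), $v$ is smooth. By Lemma \ref{born},
$w-v_2\in C^j_x(\Pi_\infty)$. Since $Q(0)=0$, we have
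$v_2=-W[\kappa\widehat{Q^2}]$.

Write $\cos^2\vartheta=\frac12+\frac12\cos2\vartheta$ in each term of $Q^2$. By
(L1), the oscillating half gives a smooth wave. The other half is $f/2$, with
$f$ as in (L2) and $a=4N+4\epsilon+1$. If $4\epsilon<j-4N-3/2$, then
$w\notin C^j_x(\Pi_1)$. By Theorem \ref{main}, $u\notin C^j_x(\Pi_1)$.
\end{proof}

\begin{proof}[Proof of (a)]
We prescribe $L$ as a sum of wave packets that leave at earlier and earlier
times. Their nonlinear echoes will nevertheless be present at $t=1/12$. Let
$\epsilon_n=2^{-n-2}$ and $k_n=(nX_n)^{1/2}$, where $X_n\to\infty$ will be
chosen inductively. Put
\[
f_n(s)=2\epsilon_nX_n^{-1}\phi(s/X_n)\cos2k_ns,\qquad
L^{(n)}=\hat f_1+\dots+\hat f_n .
\]
Then $L^{(n)}\in H^\infty_+$ is Schwartz and symmetric, and $|L^{(n)}|\le1/2$.
Also $\|k\hat f_n\|_2\le C\epsilon_n\sqrt n$.

Let $r^{(n)}$ be the function (\ref{model}) for $\rho=L^{(n)}$. Let $q^{(n)}$ be
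the value at $t=0$ of the KdV solution $\partial_xr^{(n)}+(r^{(n)})^2$. For
$t=0$ and $x\le0$ the symbol lies in $H^1_+\cap H^2_+$, so $y=\tilde y=1$ and
$r^{(n)}=0$. Hence $q^{(n)}$ vanishes on $\R_-$, and its coefficient (\ref{L})
is $L^{(n)}$. The Zakharov--Faddeev trace formulas \cite{ZF} read
\begin{equation}\label{trace}
\begin{aligned}
\|r^{(n)}(\cdot,0)\|_2^2=\int q^{(n)}&=-\frac1\pi\int_\R\log(1-|L^{(n)}|^2)\,dk,\\
\|q^{(n)}\|_2^2&=-\frac4\pi\int_\R k^2\log(1-|L^{(n)}|^2)\,dk .
\end{aligned}
\end{equation}
In particular, $q^{(n)}$ is bounded in $L^2$.

Fix $X_1,\dots,X_{n-1}$ and let $X=X_n\to\infty$. We claim that, uniformly for
$t=1/12$ and $|x|\le1$,
\begin{equation}\label{echo}
r^{(n)}-r^{(n-1)}=-\frac2X\big(\gamma_n\cos\vartheta+o(1)\big),\qquad
\vartheta=2k_nx+\tfrac23k_n^3,
\end{equation}
where $\gamma_n>0$ does not depend on $X$.

\emph{Step 1: the earlier packets do not interfere.} Put
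$\varphi_0=L^{(n-1)}\xi^{-1}$, $\psi=\hat f_n\xi^{-1}$ and
$\varphi_1=\varphi_0+\psi$. Let $y_i=y[\varphi_i]$ and $Z=y[\psi]-1$. We have
$\|\psi\|_1=O(1/X)$ and $\|\psi\|_2+\|Z\|_2=O(X^{-1/2})$. The function
$D=y_1-y_0-Z$ satisfies
\[
D=\K(\varphi_1D)+\K\big(\varphi_0Z+\psi(y_0-1)\big).
\]
Since $y_0-1=O(\langle k\rangle^{-1})$ and $\psi$ is concentrated near
$\pm k_n$, the function $\psi(y_0-1)$ is $o(1/X)$ in $L^1$ and $o(X^{-1/2})$ in
$L^2$. For the same reason, $Z=\K(\psi(1+Z))$ is $o(X^{-1/2})$ in $L^2_\loc$. As
$\varphi_0$ tends to zero at infinity, $\|\varphi_0Z\|_2=o(X^{-1/2})$. Thus
$\|D\|_2=o(X^{-1/2})$, and
\[
\int\psi y_1y_0=\int\psi(1+Z)+o(1/X).
\]
The same holds with the signs of all symbols reversed. By (\ref{two}),
$\cS[\varphi_1]-\cS[\varphi_0]=\cS[\psi]+o(1/X)$.

\emph{Step 2: a single packet.} Write $\psi=\psi_++\psi_-$, where
$\psi_\pm=\epsilon_n\hat\phi(X(k\mp k_n))\xi^{-1}$. Since $k_n^2=nX$,
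\[
e^{\pm i\vartheta}\psi_\pm(\pm k_n+s/X)\to g(s):=\epsilon_n\hat\phi(s)e^{-2ins}
\quad\text{in }L^1\cap L^\infty .
\]
The terms of the series
$X\cS[\psi]=\frac X\pi\sum_{m\ge0}\int\psi\,(\K\psi)^{2m}1$ are $O(2^{-m})$,
uniformly in $X$. Expand each of them in $\psi_\pm$ and rescale. If two
neighboring factors have the same sign, then the operator $\K$ between them
acquires a translation by $\pm2k_nX$, and the term tends to zero. The two
alternating patterns give $e^{\mp i\vartheta}$ times the $m$-th term of
$\cS[g]$, up to $o(1)$. This proves (\ref{echo}) with $\gamma_n=\cS[g]$.

Put $\beta(s)=\frac1\pi\int g(k)e^{2iks}dk=\epsilon_n\phi(n-s)$. Since
$(k+k')^{-1}=-2i\int_0^\infty e^{2i(k+k')s}ds$, we have
\[
\gamma_n=\beta(0)+\sum_{m\ge1}\int_{\R_+^{2m}}\beta(s_1)\beta(s_1+s_2)\cdots
\beta(s_{2m-1}+s_{2m})\beta(s_{2m})\,ds .
\]
All terms are nonnegative. For $m=2n$ the integrand is positive at the point
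$s_{2i}=\frac im(n-\frac12)$, $s_{2i+1}=(1-\frac im)(n-\frac12)$. So
$\gamma_n>0$.

\emph{Step 3: the choice of $X_n$.} As $X\to\infty$, we have $\hat f_n\to0$ in
$L^2$, so $r^{(n)}(\cdot,0)\to r^{(n-1)}(\cdot,0)$ in $L^2_\loc$. The norms
converge by (\ref{trace}), so the convergence holds in $L^2(\R)$. Let $\Delta_n$
be the third difference in $x$ with step $\pi/(2k_n)$. Then
$\Delta_n\cos\vartheta=-8\cos\vartheta$, while
$\Delta_nr^{(n-1)}=O(X^{-3/2})$. In view of (\ref{echo}), we can choose $X_n$ so
large that $k_n\ge2k_{n-1}$, $\gamma_n^2X_n\ge1$,
$\|(r^{(n)}-r^{(n-1)})(\cdot,0)\|_2\le2^{-n}$, and at $t=1/12$
\[
\sup_{|x|\le1/2}|\Delta_nr^{(n)}|\ge\frac{2\gamma_n}{X_n},\qquad
\sup_{|x|\le1}|r^{(n)}-r^{(n-1)}|\le2^{-n-3}\min_{m<n}\frac{\gamma_m}{X_m}.
\]

Then $q^{(n)}$ converges in $H^{-1}$, and weakly in $L^2$, to some $q\in L^2$
vanishing on $\R_-$. Weak $L^2$ convergence implies convergence of the Weyl
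functions, so $L=\sum\hat f_n$. By (L1), $w$ is smooth in $\Pi_\infty$.

At $t=1/12$ the functions $r^{(n)}$ converge uniformly on $[-1,1]$ to some $r$.
By the continuity of the flow in $H^{-1}$, $u=\partial_xr+r^2$ on $(-1,1)$. If
$u(\cdot,1/12)$ were in $C^2$, then $r$ would be in $C^3$, and $\Delta_nr$ would
be $O((nX_n)^{-3/2})$ on $[-1/2,1/2]$. But by our choices
\[
\sup_{|x|\le1/2}|\Delta_nr|\ge\gamma_n/X_n\ge X_n^{-3/2},
\]
a contradiction.
\end{proof}

\section{Conclusions}\label{concl}

By Theorem \ref{main}, whether the solution is classical does not depend on $q$
to the left of any given point, and the first time at which $u$ ceases to be
classical can be read off a linear equation. Decay conditions such as those of
\cite{CK,GR} and Corollary \ref{cor} measure only the size of $q$, whereas the
criterion also sees its oscillation. For example, let $q$ satisfy (\ref{cond1})
and equal $x^{-a}\cos x^\beta$ for large $x$, with $a>11/8$ and $\beta\ne3/2$.
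Integration by parts in (\ref{v}) shows that $v$ is smooth. So $u$ is classical
for all $t>0$, although $\int^\infty x^{5/4}|q|=\infty$ when $a\le9/4$.

Each threshold has its own cause. The exponent $5/4$ is linear. The exponent
$3/8$ comes from the quadratic term $v_2$, in which two very short waves combine
into a longer one. The restriction $p<2$ comes from repeated reflections inside
a single wave packet. For $p<2$ each reflection costs a power of the frequency,
and for $p=2$ it need not.

Some questions remain open. Theorem \ref{sharp}(a) rules out the criterion of
Theorem \ref{main} in $L^2$, but we do not know what should replace it there. As
in \cite{GR}, uniqueness is understood here in the sense of the limit
$b\to-\infty$. We have also not tried to extend the determinant formula of
\cite{GR} to the class (\ref{cond2}).

\end{document}
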